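\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ord}{ord}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\ent}{\mathrm{ent}}
\newcommand{\Gb}{\overline{G}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title[Uniform boundedness of entanglement]{Uniform boundedness of entanglement at each prime in the family of division fields of elliptic curves}
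\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a number field. We prove that the $p^\infty$-division field of an elliptic curve $E_{/F}$ meets the field generated by the torsion points of order prime to $p$ in an extension whose degree is bounded independently of $E$ and $p$. The result is unconditional, and covers curves with and without complex multiplication. It yields a uniform version of Serre's independence theorem: the smallest extension of $F$ over which the $p^\infty$-division fields become linearly disjoint has bounded exponent. We also deduce that an inclusion $F(E[n])\subseteq F(E[m])$ forces $n$ to divide $cm$, with $c$ depending only on $F$.
\end{abstract}

\maketitle

\section{Introduction}

Fix a number field $F$ with absolute Galois group $G_F$, and an elliptic curve $E_{/F}$ of conductor $\mathfrak f_E$. For a prime $p$, let $F(E[p^\infty])$ be the field generated by the torsion points of $p$-power order, and $F(E[p'])$ the field generated by those of order prime to $p$. The family $\{F(E[p^\infty])\}_p$ is \emph{linearly disjoint} over $F$ when the injection
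\begin{equation}\label{eq:map}
\Gal(F(E_\tors)/F)\hookrightarrow\prod_p\Gal(F(E[p^\infty])/F)
\end{equation}
is onto, and \emph{entangled} otherwise. Serre's independence theorem \cite{Se72,Se13} says that the family becomes linearly disjoint over a finite extension of $F$, which depends on $E$.

Campagna and Pengo \cite[Theorem~1.1]{CP} confine the entanglement to an explicit finite set of primes $S$ when $E$ has complex multiplication (CM) defined over $F$. Campagna and Stevenhagen \cite{CS} do so for non-CM curves, where $S$ must also contain the primes at which the mod $p$ representation is not surjective. How much entanglement can occur inside $S$ is left open (see \cite[\S3]{CP}). We bound it uniformly in $E$, as measured by the fields
\[
L_p=L_p(E):=F(E[p^\infty])\cap F(E[p']).
\]

\begin{theorem}\label{thm:main}
For every number field $F$ there is a constant $c_F$ such that
\[
[L_p(E):F]\le c_F
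\]
for every elliptic curve $E_{/F}$ and every prime $p$.
\end{theorem}

For non-CM curves this would follow from a uniform bound on the index of the Galois image in $\GL_2(\widehat\Z)$, that is, from a positive answer to Serre's uniformity question over $F$. We assume no such answer, and allow Borel and Cartan images at arbitrarily large primes. Our second result describes the field over which the entanglement disappears.

\begin{theorem}\label{thm:independence}
Let $F^\ent$ be the compositum of the fields $L_p(E)$. The family of $p^\infty$-division fields of $E$ becomes linearly disjoint over $F^\ent$, and every finite extension of $F$ with this property contains $F^\ent$. There is a constant $C_F$, depending only on $F$, such that $\Gal(F^\ent/F)$ has exponent at most $C_F$ and order at most $C_F^{1+\omega}$, where $\omega$ is the number of primes dividing $N_{F/\Q}(\mathfrak f_E)$. Moreover, $F(E[m])\cap F(E[n])\subseteq F^\ent$ whenever $\gcd(m,n)=1$.
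\end{theorem}

The order of $\Gal(F^\ent/F)$ is not uniformly bounded (Remark~\ref{rmk:sharp}). At the large primes of good reduction we obtain an analogue of \cite[Theorem~1.1]{CP} for all elliptic curves, in which $S$ does not involve the non-surjective primes.

\begin{theorem}\label{thm:good}
There is an effectively computable constant $p_F$ with the following property. Let $E_{/F}$ be an elliptic curve, and let $S$ be a finite set of primes containing those which are at most $p_F$ or divide $N_{F/\Q}(\mathfrak f_E)$. Then $[L_p:F]\le2$ for all $p\notin S$. The compositum $K$ of these fields is finite over $F$, and
\[
\Gal(K(E_\tors)/K)\xrightarrow{\ \sim\ }\Gal(K(E[S^\infty])/K)\times\prod_{p\notin S}\Gal(K(E[p^\infty])/K),
\]
where $K(E[S^\infty])$ is the compositum of the $K(E[p^\infty])$ with $p\in S$.
\end{theorem}

Finally, we bound the coincidences of division fields.

\begin{theorem}\label{thm:coincidence}
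For every number field $F$ there is an integer $n_F\ge1$ such that, for all elliptic curves $E_{/F}$ and all $m,n\ge1$, the inclusion $F(E[n])\subseteq F(E[m])$ implies $n\mid n_Fm$.
\end{theorem}

The difficulty in Theorem~\ref{thm:main} lies at the primes $p$ of multiplicative reduction. Tame inertia at $p$ acts on every other Tate module, so that $L_p$ could collect a factor $q$ from each of many primes $q\mid p-1$. We exclude this by proving that $q\nmid[L_q:F]$ for all large $q$. After the preliminaries of Section~\ref{sec:prelim}, we treat a fixed prime in Section~\ref{sec:fixed}. Section~\ref{sec:ram} rules out cyclic subextensions of degree $q$ in $L_q$, using formal groups and higher ramification. Section~\ref{sec:split} supplies the result on modular curves needed to rule out non-central factors. The theorems are proved in Sections~\ref{sec:proofs} and~\ref{sec:coincidence}.

The closest earlier results known to us concern $F=\Q$, where Mazur's isogeny theorem is available. Entanglement between prime levels is studied by Daniels, Lozano-Robledo and Morrow \cite{DLM}, and entanglement at non-split Cartan primes by Furio \cite[\S7.1]{Fu}. Coincidences are studied by Daniels and Lozano-Robledo \cite{DL}. Over number fields, Yvon \cite{Yv} restricts them in terms of the bad primes of the curve. Other uniform bounds which avoid Serre's question are due to Lombardo and Tronto \cite{LT}.

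We stress two limitations. We do not answer Serre's question, nor do we bound the index of the image of \eqref{eq:map}; the latter would require a bound on the number of non-surjective primes (Remark~\ref{rmk:index}). Also, $c_F$, $C_F$ and $n_F$ are ineffective, because Section~\ref{sec:fixed} uses a theorem of Arai which rests on Faltings' theorem.

\section{Entanglement fields and inertia}\label{sec:prelim}

Throughout, $d$, $h$ and $\Delta_F$ are the degree, class number and discriminant of $F$. We write $\rho_p\colon G_F\to\GL_2(\Z_p)$ for the representation on $T_pE$, $G_p$ for its image and $\chi=\det\rho_p$ for the cyclotomic character. A bar denotes reduction modulo $p$. Homomorphisms of profinite groups are continuous.

\subsection{Entanglement fields}
Let $G\subseteq\prod_pG_p$ be the image of \eqref{eq:map}. Viewing $G_p$ as a factor of the product, put $N_p:=G\cap G_p=\Gal(F(E_\tors)/F(E[p']))$. Then
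\[
Q_p:=G_p/N_p=\Gal(L_p/F).
\]

\begin{lemma}\label{lem:ent}
We have $\Gal(F(E_\tors)/F^\ent)=\prod_pN_p$. Moreover, $L_p$ lies in the compositum of the $L_q$ with $q\ne p$.
\end{lemma}

\begin{proof}
The closed group $G$ contains $\prod_pN_p$, and $\sigma\in G$ fixes $L_p$ exactly when $\sigma_p\in N_p$. This gives the first claim. If $\sigma$ fixes $L_q$ for all $q\ne p$, the element $\sigma'$ obtained by replacing $\sigma_p$ with $1$ lies in $G$. Hence $\sigma_p=\sigma\sigma'^{-1}\in N_p$.
\end{proof}

\subsection{Inertia}
Let $v$ be a place of $F$ above $p$, with inertia group $I_v$. Let $I_v'\subseteq I_v$ correspond to the smallest extension of $F_v^{\mathrm{nr}}$ over which $E$ is semistable. By \cite[\S2]{ST} and the theory of the Tate curve, $I_v'$ is normal of index dividing $24$, and of index at most $6$ if $p\ge5$. For $q\ne p$, the group $\rho_q(I_v')$ is unipotent, hence pro-$q$, and it is trivial if the reduction is potentially good. Writing $W_v$ for the Sylow pro-$p$ subgroup of $I_v'$, we obtain
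\begin{equation}\label{eq:inertia}
\rho_p(W_v)\subseteq N_p,\qquad\text{and}\quad\rho_p(I_v')\subseteq N_p\ \text{ if the reduction at $v$ is potentially good.}
\end{equation}

\subsection{Group theory}\label{sec:groups}
We use the following facts for $p\ge7$ (see \cite[\S2]{Se72} and \cite[Chapter~IV, \S3.4]{Se68}).
\begin{itemize}
\item A subgroup of $\GL_2(\F_p)$ of order divisible by $p$ contains $\SL_2(\F_p)$ or lies in a Borel subgroup.
\item A non-abelian subgroup of order prime to $p$ has projective image of order at most $60$, or normalises a Cartan subgroup $C$. Elements of the normaliser outside $C$ have projective order $2$.
\item A closed subgroup of $\GL_2(\Z_p)$ whose reduction contains $\SL_2(\F_p)$ contains $\SL_2(\Z_p)$, and the latter has no non-trivial abelian quotient.
\item The group $\PSL_2(\F_p)$ is not a subquotient of $\prod_{q\ne p}\GL_2(\Z_q)$.
\end{itemize}
Thus either $G_p\supseteq\SL_2(\Z_p)$, or the Sylow pro-$p$ subgroup of $G_p$ is normal.

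Suppose that a profinite group $\Gamma$ has an open normal Sylow pro-$p$ subgroup $P$. By Schur--Zassenhaus, $\Gamma=P\rtimes H$, and every subgroup of order prime to $p$ is conjugate into $H$. Since the action of $H$ is coprime, the centraliser $C_P(H)$ surjects onto $C_{P/P'}(H)$ for every closed $P'\subseteq P$ which is normal in $\Gamma$. In particular,
\begin{equation}\label{eq:coprime}
\text{a homomorphism }\Gamma\to\Z/p\Z\text{ is determined by its restriction to }C_P(H).
\end{equation}

\section{Entanglement at a fixed prime}\label{sec:fixed}

\begin{proposition}\label{prop:fixed}
The group $Q_p$ is finite, of order bounded in terms of $F$ and $p$.
\end{proposition}

\begin{proof}
Suppose first that $E$ has no CM over $\overline F$. By Arai's theorem \cite[Theorem~1.2]{Ar}, there is $n=n(F,p)\ge2$ such that $G_p\supseteq1+p^nM_2(\Z_p)$.

For $q\ne p$, a pro-$p$ subgroup of $\GL_2(\Z_q)$ is finite and monomial over $\overline\Q_q$, so it has an abelian subgroup of index at most $2$. Since $Q_p$ is a quotient of $\Gal(F(E[p'])/F)$, any two squares in a pro-$p$ subgroup of $Q_p$ commute. Hence $N_p$ contains the commutator of $x^2$ and $y^2$, where $y=\diag(1+p^n,1)$ and $x$ is $\mat1{p^n}01$ or its transpose. It follows that $N_p$ contains all the upper and lower unitriangular matrices which are trivial modulo $p^m$, where $m=2n+2$. With $t=1+ab$ we have
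\[
\begin{pmatrix}1&a\\0&1\end{pmatrix}\begin{pmatrix}1&0\\b&1\end{pmatrix}
=\begin{pmatrix}1&0\\b/t&1\end{pmatrix}\begin{pmatrix}t&0\\0&t^{-1}\end{pmatrix}\begin{pmatrix}1&a/t\\0&1\end{pmatrix}.
\]
So $N_p$ contains $\diag(t,t^{-1})$ for $t\in1+p^{2m}\Z_p$, and therefore every element of $\SL_2(\Z_p)$ which is trivial modulo $p^{2m}$. By \eqref{eq:inertia}, $\det N_p$ contains $\chi(W_v)$, which has index at most $24d(p-1)$ in $\Z_p^\times$. Thus $|Q_p|\le24d\,p^{6m+1}$.

Suppose now that $E$ has CM by an order in $k$, and put $F'=Fk$. The main theorem of complex multiplication \cite[Theorem~11]{ST} provides a homomorphism $\alpha\colon\mathbb A_{F'}^\times\to k^\times$ such that the Artin symbol of an id\`ele $s$ acts on $T_qE$ as $\alpha(s)N_{F'/k}(s)_q^{-1}$, for every $q$. View $u\in U:=(\mathcal O_k\otimes\Z_p)^\times$ as an id\`ele of $F'$ which is trivial outside $p$. Then $\alpha(u)$ is a unit at every prime, so $\alpha(u)^{12}=1$. Hence the symbol of $u^{12}$ acts trivially on $T_qE$ for $q\ne p$, and as $u^{-12[F':k]}$ on $T_pE$. The group $U$ contains $\rho_p(G_{F'})$ and is topologically generated by four elements. We conclude that $|Q_p|\le2(12d)^4$.
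\end{proof}

\section{Division fields at large primes: ramification and cyclic subextensions}\label{sec:ram}

By Merel's theorem \cite{Me}, the prime order of a torsion point on an elliptic curve over a number field is effectively bounded in terms of the degree of the field. In this section we assume that
\begin{equation}\label{eq:large}
\begin{gathered}
p>100,\quad p\nmid h\Delta_F,\quad\text{and no elliptic curve over a number field}\\
\text{of degree at most $24hd$ has a point of order $p$.}
\end{gathered}
\end{equation}
For $v\mid p$, put $e=[I_v:I_v']\le6$ and $J_v=\rho_p(I_v')$. The index of $\chi(I_v')$ in $\Z_p^\times$ divides $e$. Moreover, $W_v$ is the full wild inertia group, and $\chi(W_v)=1+p\Z_p$.

\begin{lemma}\label{lem:local}
Every place $v\mid p$ is of one of the following types.
\begin{itemize}
\item[(O)] The reduction is potentially ordinary or potentially multiplicative, and $I_v'$ acts as $\mat\chi*01$ in some basis of $T_pE$.
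\item[(N)] The reduction is potentially supersingular, and $\overline J_v$ has index dividing $e$ in a non-split Cartan subgroup $\kappa^\times$, where $\F_{p^2}\cong\kappa\subseteq\End(E[p])$. The image of $J_v$ modulo $p^2$ contains $1+p\kappa$.
\item[(W)] The reduction is potentially supersingular, $e>1$, and $p$ divides $|\overline J_v|$.
\end{itemize}
\end{lemma}

\begin{proof}
Case (O) is standard \cite[\S\S1.11--1.12]{Se72}, so assume that the reduction is potentially supersingular. Let $M$ be the completion of the fixed field of $I_v'$, with valuation normalised by $\ord(p)=1$. Let $z$ be a parameter on the formal group of a good model of $E_{/M}$, and let $a$ be the coefficient of $z^p$ in $[p](z)$. The coefficients of index prime to $p$ are divisible by $p$, those of index less than $p^2$ lie in the ideal $(p,a)$, and that of $z^{p^2}$ is a unit.

If $\ord(a)<1$, then $e\ord(a)\in\{1,\dots,e-1\}$. The Newton polygon shows that some $p$-torsion points have valuation $\ord(a)/(p^2-p)$. So $p$ divides $[M(E[p]):M]$, and we are in case (W).

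Assume now that $\ord(a)\ge1$. The points of order $p$ then have valuation $1/(p^2-1)$, and those of order $p^2$ have valuation $1/(p^2(p^2-1))$. A wild automorphism $\sigma$ satisfies $\ord(\sigma z-z)>\ord(z)$, so it fixes $E[p]$. Hence $M_1=M(E[p])$ is tame and cyclic over $M$, and its absolute ramification index $n=e[M_1:M]$ is prime to $p$ and divisible by $p^2-1$. A cyclic subgroup of $\GL_2(\F_p)$ whose order is prime to $p$ and exceeds $p-1$ lies in a non-split Cartan subgroup. This proves the claim on $\overline J_v$.

Identify $A=\Gal(M(E[p^2])/M_1)$ with a subspace of $\End(E[p])$ through $1+pX\mapsto X$. Under conjugation by $\overline J_v$ we have $\End(E[p])=\kappa\oplus\kappa^\perp$. The action on $\kappa$ is trivial. A generator $c$ acts on the $\kappa$-line $\kappa^\perp$ by $c^{1-p}\notin\F_p$, so this module is irreducible and non-trivial. Thus $A_0=A\cap\kappa$ satisfies $A/A_0=0$ or $A/A_0\cong\kappa^\perp$. We must show that $A_0=\kappa$.

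Let $z$ be the parameter of a point of order $p^2$. The extension $M_1(z)/M_1$ is Galois, and has degree $p^2$ in view of $\ord(z)$. For its normalised valuation $w=np^2\ord$, the integer $w(z)=n/(p^2-1)$ is prime to $p$. A non-trivial automorphism $\sigma$ moves our point by a point of order $p$, so
\[
w(\sigma z/z-1)=np^2\left(\frac1{p^2-1}-\frac1{p^2(p^2-1)}\right)=n.
\]
Write $z=u\pi^{w(z)}$ with $u$ a unit and $\pi$ a uniformiser. As $w(\sigma u/u-1)>w(\sigma\pi/\pi-1)$ and $p\nmid w(z)$, we get $w(\sigma\pi/\pi-1)=n$. So $n$ is the only ramification break of $M_1(z)/M_1$, in both numberings. The upper numbering is compatible with quotients, and the fields $M_1(z)$ generate $M(E[p^2])$. Hence the upper ramification groups of $A$ satisfy $|A^n|\ge p^2$ and $A^t=0$ for $t>n$.

Suppose that $A^n\not\subseteq A_0$. Being stable under conjugation, $A^n$ then surjects onto $A/A_0\cong\kappa^\perp$. Let $M_2$ be the fixed field of $A_0$. It is Galois over $M$, and $n$ is the only break of $M_2/M_1$, again in both numberings. By \cite[Chapter~IV, Proposition~9]{Se79}, the group $\Gal(M_2/M)$ acts on $\Gal(M_2/M_1)$ through the $n$-th power of its tame character. That character has order $[M_1:M]$, which divides $n$. So the action is trivial, a contradiction. Therefore $A^n\subseteq A_0$, and $A_0=\kappa$.
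\end{proof}

\begin{remark}
The valuations of torsion points used above are classical; see \cite[\S1.10]{Se72} and \cite{LR}. For curves over $\Q_p$, much finer information on the non-split case is obtained by Bisatt, Furio and Lombardo \cite{BFL} through $p$-adic Hodge theory. The next lemma is the familiar exclusion of isogenies of type~1 in the sense of Momose \cite{Mo95}.
\end{remark}

\begin{lemma}\label{lem:type1}
If a character $\lambda\colon G_F\to\F_p^\times$ is a constituent of $E[p]$, then $\lambda(I_v')\ne1$ for some $v\mid p$.
\end{lemma}

\begin{proof}
Otherwise $\lambda$ is trivial on $I_v'$ for every finite place $v$. Then $\lambda^{24}$ is everywhere unramified, so $\lambda^{24h}=1$. Hence $E$ or a $p$-isogenous curve has a point of order $p$ over an extension of $F$ of degree at most $24h$, contrary to \eqref{eq:large}.
\end{proof}

\begin{proposition}\label{prop:cyclic}
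Under \eqref{eq:large}, the field $F(E[p^\infty])$ contains no cyclic extension of $F$ of degree $p$ which is unramified at all places above $p$. In particular, $Q_p$ has no quotient of order $p$.
\end{proposition}

\begin{proof}
Let $\varphi\colon G_p\to\Z/p\Z$ vanish on $\rho_p(W_v)$ for all $v\mid p$. We show that $\varphi=0$, which gives both claims by \eqref{eq:inertia}. This is clear if $\varphi$ factors through the determinant, since $\chi(W_v)=1+p\Z_p$. In particular it holds if $G_p\supseteq\SL_2(\Z_p)$. We may therefore write $G_p=P\rtimes H$ as in \S\ref{sec:groups}.

If $H$ is non-abelian, it acts absolutely irreducibly, so $C_P(H)$ lies in the procyclic group of scalars $1+p\Z_p$. By \eqref{eq:coprime}, there are at most $p$ homomorphisms $G_p\to\Z/p\Z$. All of them then factor through the determinant, and we are done.

Assume that $H$ is abelian. Choose $g\in H$ whose determinant is not a square modulo $p$. Its eigenvalues are distinct modulo $p$, so its centraliser in $M_2(\Z_p)$ is the \'etale algebra $R=\Z_p[g]$. We have $H\subseteq R^\times$ and $C_P(H)\subseteq1+pR$. For $v\mid p$ write $J_v=\rho_p(W_v)\rtimes\langle g_v\rangle$. After conjugating $I_v$ we may assume that $g_v\in H$. Let $C_v$ be the centraliser of $g_v$ in $\rho_p(W_v)$, so that $\varphi(C_v)=0$. In types (O) and (N) the matrix $\overline g_v$ is not scalar, so $\Z_p[g_v]=R$ and $C_v\subseteq1+pR$.

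If $R$ is not split, then $\Gb_p$ is irreducible. Hence it has order prime to $p$, and lies in a non-split Cartan subgroup. Every $v\mid p$ is thus of type (N). By Lemma~\ref{lem:local} and coprime action, $C_v$ surjects onto $(1+pR)/(1+p^2R)$. So $C_v=1+pR$, and $\varphi=0$ by \eqref{eq:coprime}.

If $R$ is split, choose a basis $e_1,e_2$ in which $R$ is diagonal and $\Gb_p$ is upper triangular, with diagonal characters $\lambda_1,\lambda_2$. Type (N) cannot occur. Suppose that all $v\mid p$ are of type (O). The line on which $I_v'$ acts by $\chi$ is an eigenline of $g_v$, hence a coordinate axis. Moreover $\det C_v=1+p\Z_p$ by coprime action. So either $C_v=\diag(1+p\Z_p,1)$ and $\lambda_2(I_v')=1$, or $C_v=\diag(1,1+p\Z_p)$ and $\lambda_1(I_v')=1$. Both possibilities occur by Lemma~\ref{lem:type1}. Hence $\varphi$ vanishes on $1+pR$, and $\varphi=0$.

We are left with the case where $R$ is split and some $v\mid p$ is of type (W). We divide the argument into three steps.

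\smallskip\noindent\fbox{\textbf{Step 1}}\ \emph{Some $x\in P$ has $\ord(x_{12})=0$ and $\ord(x_{21})=1$.}
The maps sending $\mat abc{d'}$ to $b$ and to $c/p$ modulo $p$ are homomorphisms $P\to\F_p$. The first is non-zero because $v$ is of type (W). On the Tate module of $E'=E/\langle\overline e_1\rangle$, with basis $e_1/p,e_2$, the same element acts as $\mat a{pb}{c/p}{d'}$. The curve $E'$ is potentially supersingular at $v$ and $E'[p]$ is reducible, so $v$ is of type (W) for $E'$ too. Thus the second homomorphism is non-zero. A group is not the union of two proper subgroups, so $x$ exists.

\smallskip\noindent\fbox{\textbf{Step 2}}\ \emph{On $P^1=P\cap\SL_2(\Z_p)$, the value $\varphi(y)$ depends only on $\delta(y):=y_{11}/y_{22}$.}
The ratio of the eigenvalues of $g$ is a non-square in $\mu_{p-1}$, so it has even order. Hence conjugation by a power of $g$ coincides with the conjugation $\theta$ by $\diag(1,-1)$. In particular $\theta$ preserves $P$ and $\varphi$.

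For $y\in P$, let $z\in P$ be the unique square root of $\theta(y)^{-1}y$, and put $t=yz^{-1}$. Then $\theta(z)=z^{-1}$ and $\theta(t)=t$. Therefore $t$ is diagonal, while $\varphi(z)=0$, $\det z=1$ and $z_{11}=z_{22}$. It follows that $\varphi(y)=\varphi(t)$ and $\delta(y)=\delta(t)$.

On the diagonal subgroup of $P^1$, the map $\delta$ is an isomorphism onto a closed subgroup $D\subseteq1+p\Z_p$. We conclude that $\delta(P^1)=D$, and that $\varphi|_{P^1}=\varphi_0\circ\delta$ for a homomorphism $\varphi_0\colon D\to\Z/p\Z$. Replacing the element $x$ of Step~1 with its factor $z$, we may also assume that
\[
x=\begin{pmatrix}x_0&x_1\\x_2&x_0\end{pmatrix}\in P^1,\qquad\varphi(x)=0,\qquad\ord(x_1)=0,\qquad\ord(x_2)=1.
\]

\smallskip\noindent\fbox{\textbf{Step 3}}\ \emph{The map $\varphi$ kills every unipotent element $\tau\in G_p$.}
Such an element lies in $P^1$. Write $\tau=\mat{1+a}bc{1-a}$, with $a^2=-bc$, and suppose that $\varphi(\tau)\ne0$. Then $\delta(\tau)=(1+a)/(1-a)$ generates $D$. So $a\ne0$, and with $n=\ord(a)$ we have $\ker\varphi_0=1+p^{n+1}\Z_p$. Since $\varphi(x\tau)=\varphi(\tau)$, this kernel contains
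\[
\frac{\delta(x\tau)}{\delta(\tau)}=\left(1+\frac{x_1c}{x_0(1+a)}\right)\left(1+\frac{x_2b}{x_0(1-a)}\right)^{-1}.
\]
The two fractions have positive valuations $\ord(c)$ and $\ord(b)+1$, whose sum is $2n+1$. These valuations are therefore distinct, and the smaller is at most $n$. So the quotient does not lie in $1+p^{n+1}\Z_p$, a contradiction.

\smallskip
By Step~3, the character $\varphi\circ\rho_p$ is trivial on $I_w'$ for every finite place $w\nmid p$. As $p\nmid24$, it is everywhere unramified. Since $p\nmid h$, it is zero.
\end{proof}

\section{Split Cartan images and multiplicative reduction}\label{sec:split}

\begin{proposition}\label{prop:split}
There is an effectively computable constant $q_d$, depending only on $d$, with the following property. Let $q>q_d$ be a prime unramified in $F$. If $E$ has potentially multiplicative reduction at every place above $q$, then $\Gb_q$ does not normalise a split Cartan subgroup.
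\end{proposition}

We recall what we need from \cite{Me}. Let $X=X_0(q)$, with Jacobian $J$, Hecke algebra $\mathbb T$ and Atkin--Lehner involution $w$. The winding element $\mathbf e\in H_1(X,\Q)$ has, up to sign, the same integrals against holomorphic differentials as the path $\{0,\infty\}$. Let $I\subseteq\mathbb T$ be its annihilator. The quotient $J/IJ$ has finitely many rational points \cite[Proposition~1]{Me}, by the theorem of Kolyvagin and Logachev. If $q$ exceeds an explicit function of $d$, then $T_1\mathbf e,\dots,T_d\mathbf e$ are linearly independent over $\Q$ \cite[Proposition~3]{Me}.

Let $\mathcal S$ be the group of cusp forms $f=\sum a_n(f)z^n$ of weight $2$ on $\Gamma_0(q)$ which have integer coefficients and are killed by $I$. Their differentials $\omega_f=f\,dz/z$ come from $J/IJ$. They satisfy $w^*\omega_f=-\omega_f$, because $w\in\mathbb T$ and $w\mathbf e=-\mathbf e$.

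\begin{lemma}\label{lem:forms}
If $q$ is larger than an effective constant depending on $d$, there are $f_1,\dots,f_d\in\mathcal S\otimes\Z_q$ with $a_n(f_i)=\delta_{in}$ for $1\le i,n\le d$.
\end{lemma}

\begin{proof}
The chain $(T_2-3)\{0,\infty\}$ is a cycle. Its class $\mathbf e'\in H_1(X,\Z)$ equals $\pm(T_2-3)\mathbf e$. The eigenvalues of $T_2$ have absolute value at most $2\sqrt2$, so $T_1\mathbf e',\dots,T_d\mathbf e'$ are independent. Take $\gamma\in H_1(X,\Z)$. By the duality between $\mathbb T$ and cusp forms, the intersection numbers $\gamma\cdot T_n\mathbf e'$ are the coefficients of a form $f_\gamma\in\mathcal S$.

The open curve $Y_0(q)$ retracts onto the graph dual to the image of the Farey tessellation. So $H_1(X,\Z)$ is generated by the simple cycles of this graph, each of which crosses the image of any Farey edge at most once. For $n\le d<q$, the class $T_n\mathbf e'$ is the image of a sum of Farey edges which does not depend on $q$. Hence $|\gamma\cdot T_n\mathbf e'|$ is effectively bounded in terms of $d$ for simple cycles $\gamma$.

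The intersection pairing is non-degenerate, so there are simple cycles $\gamma_1,\dots,\gamma_d$ with $\det(a_n(f_{\gamma_i}))_{i,n\le d}\ne0$. This integer is bounded in terms of $d$, so it is a unit in $\Z_q$ when $q$ is large.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:split}]
We assume that $q>d+3$ and that Lemma~\ref{lem:forms} applies. Suppose that $G_F$ preserves an unordered pair $\{A,B\}$ of distinct subgroups of order $q$ of $E$. Then
\[
Z=\sum_{\iota\colon F\to\overline\Q}\bigl([E^\iota,A^\iota]+[E^\iota,B^\iota]-2[\infty]\bigr)
\]
defines a point of $J(\Q)$.

Fix an embedding $\overline\Q\subseteq\overline\Q_q$. Over the closure $F_\iota$ of $\iota(F)$, the curve $E^\iota$ is a quadratic twist, possibly trivial, of a Tate curve $E_t=\mathbb G_m/t^\Z$. The square of a suitable element of inertia has distinct eigenvalues on $E^\iota[q]$, and it stabilises $A^\iota$, $B^\iota$ and $\mu_q$. So one member of the pair is $\mu_q$. The other is then stable under the decomposition group, and is generated by a uniquely determined $q$-th root $s_\iota$ of $t$. Hence $s_\iota\in F_\iota$, and $0<|s_\iota|\le1/q$ because $F_\iota/\Q_q$ is unramified.

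The map $z\mapsto P(z)=(E_z,\mu_q)$ parametrises the residue disc of $\infty$, which lies over a smooth point of the reduction of $X$. The two points of $Z$ indexed by $\iota$ are $P(s_\iota^q)$ and $wP(s_\iota)$.

For $f\in\mathcal S$, let $\log_f\colon J(\overline\Q_q)\to\overline\Q_q$ be the abelian logarithm attached to $\omega_f$. It factors through $J/IJ$, so it kills $J(\Q)$. In particular it kills $Z$ and $[w\infty]-[\infty]$. On the residue disc it is given by the formal primitive, so
\[
\log_f([P(z)]-[\infty])=\sum_{n\ge1}\frac{a_n(f)}nz^n=-\log_f([wP(z)]-[\infty]).
\]
By linearity, we find for every $f\in\mathcal S\otimes\Z_q$ that
\[
\sum_\iota\sum_{n\ge1}\frac{a_n(f)}n\,(s_\iota^n-s_\iota^{qn})=0.
\]

Put $r=\max_\iota|s_\iota|$. Since $r\le1/q$ and $q>d+3$, we have $|s_\iota^n/n|\le r^{d+1}$ for $n>d$, and $|s_\iota^{qn}/n|\le r^{d+1}$ for all $n$. Taking $f=f_i$ gives $|\sum_\iota s_\iota^i|\le r^{d+1}$ for $1\le i\le d$. By Newton's identities, all the non-leading coefficients of $\prod_\iota(Y-s_\iota)$ have absolute value at most $r^{d+1}$. Evaluating at a root of absolute value $r$ yields $r^d\le r^{d+1}$. This is impossible, as $0<r<1$.
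\end{proof}

\begin{remark}
This is the formal immersion method of Mazur, Kamienny and Merel \cite{Me}. The divisor attached to $\{A,B\}$ goes back to the work of Momose \cite{Mo84} over $\Q$. Integration on the cuspidal disc at the prime dividing the level also appears in Yap's recent proof of Merel's theorem \cite{Ya}.
\end{remark}

\section{Entanglement in the family of division fields}\label{sec:proofs}

Choose an effective $p_0\ge q_d$ such that \eqref{eq:large} holds for every prime larger than $p_0$, and put $p_F=p_0+1$. All the groups $Q_p$ are finite by Proposition~\ref{prop:fixed}.

\begin{lemma}\label{lem:structure}
Let $q>p_0$. The Sylow $q$-subgroup of $Q_q$ is normal. The quotient by it is either abelian and generated by two elements, or has a central cyclic subgroup of index at most $60$.
\end{lemma}

\begin{proof}
Suppose that $G_q\supseteq\SL_2(\Z_q)$. The normal subgroup $\overline N_q$ of $\Gb_q$ is not scalar, since otherwise $\PSL_2(\F_q)$ would be a subquotient of $\Gal(F(E[q'])/F)$. So $N_q\supseteq\SL_2(\Z_q)$, and $Q_q$ is cyclic.

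Otherwise $G_q=P\rtimes H$, and the group under consideration is a quotient of $H$. If $H$ is abelian, it is diagonalisable over $\overline\Q_q$, hence generated by two elements. If not, then $\Gb_q$ is irreducible and isomorphic to $H$, and our group is $\Gb_q/\overline N_q$. The scalars in $\Gb_q$ give a central cyclic subgroup of it. So it suffices to treat the case in which $\Gb_q$ normalises a Cartan subgroup $C$.

No $v\mid q$ is of type (W), as $q\nmid|\Gb_q|$. By Lemma~\ref{lem:local}, each $\overline J_v$ is then cyclic of projective order at least $(q-1)/6>2$, so it lies in $C$. If all the places above $q$ were potentially multiplicative, $C$ would be split, contradicting Proposition~\ref{prop:split}. Hence some $v\mid q$ is potentially good, and $\overline J_v\subseteq\overline N_q$ by \eqref{eq:inertia}. The image of the scalars in $\Gb_q/\overline N_q$ therefore has index at most $12(q+1)/(q-1)<60$.
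\end{proof}

\begin{proposition}\label{prop:primetop}
If $p>p_F$, then $p$ does not divide $[L_p:F]$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:ent}, $L_p\subseteq L_{q_1}\cdots L_{q_r}$ for some primes $q_i\ne p$. The Galois group of this compositum has a normal series whose $i$-th quotient is isomorphic to a normal subgroup of $Q_{q_i}$, compatibly with conjugation by $G_F$. By the Jordan--H\"older theorem, every chief factor of $Q_p$ is thus $G_F$-isomorphic to a chief factor of some $Q_q$ with $q\ne p$.

If the factor has order divisible by $p$, then $p\mid q^2-1$, so $q\ge p-1>p_0$. As $p>60$, Lemma~\ref{lem:structure} applied to $q$ shows that $G_F$ acts trivially on the factor.

Applying the same lemma to $p$, write $Q_p=\Pi\rtimes H$, with $\Pi$ the Sylow $p$-subgroup. We have shown that $H$ acts trivially on all the chief factors inside $\Pi$. The action is coprime, so $Q_p=\Pi\times H$. If $\Pi$ were non-trivial, $Q_p$ would have a quotient of order $p$, contrary to Proposition~\ref{prop:cyclic}.
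\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:fixed}, there is an integer $B$, depending only on $F$, which is divisible by $|Q_q|$ for all $q\le p_F$. Let $p>p_F$, and let $v$ be a finite place of $F$.

If $v\nmid p$, the image of $I_v'$ in $Q_p$ is a $p$-group, so it is trivial by Proposition~\ref{prop:primetop}. If $v\mid p$ and $q\ne p$, the image of $I_v'$ in $Q_q$ is a $q$-group, which is likewise trivial for $q>p_F$. By Lemma~\ref{lem:ent}, the image of $I_v'$ in $Q_p$ then has exponent dividing $B$.

Consequently, the $24B$-th power of any character of $Q_p$ is everywhere unramified. So $Q_p^{\mathrm{ab}}$ has exponent dividing $m=24Bh$. We now use Lemma~\ref{lem:structure} and Proposition~\ref{prop:primetop}. If $Q_p$ is abelian on two generators, then $|Q_p|\le m^2$. Otherwise it has a central cyclic subgroup $Z$ of index $k\le60$. The transfer $Q_p^{\mathrm{ab}}\to Z$ sends the class of $z\in Z$ to $z^k$. Hence $|Z|$ divides $km$, and $|Q_p|\le3600m$.
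\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:good}]
Let $p\notin S$. For $v\mid p$ we have $e=1$ and $J_v\subseteq N_p$, and $v$ is of type (O) or (N). In particular $\det N_p=\Z_p^\times$. We go through the cases in the proof of Lemma~\ref{lem:structure}, recalling that $p\nmid|Q_p|$.

If $G_p\supseteq\SL_2(\Z_p)$, then $N_p\supseteq\SL_2(\Z_p)$, so $Q_p=1$. Otherwise $Q_p=\Gb_p/\overline N_p$. If $\Gb_p$ is reducible, all $v\mid p$ are of type (O). By Lemma~\ref{lem:type1}, the diagonal parts of the $\overline J_v$ generate $\F_p^\times\times\F_p^\times$, so again $Q_p=1$.

If $\Gb_p$ is irreducible, it normalises a Cartan subgroup $C$ containing $\overline J_v$, since the latter is cyclic of projective order at least $p-1>60$. If $C$ is non-split, then $\overline J_v=C$. If $C$ is split, it is generated by $\overline J_v$ and its conjugate under an element of $\Gb_p\setminus C$. In both cases $C\subseteq\overline N_p$, so $|Q_p|\le2$.

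Each of these $L_p$ is unramified at every finite place of good reduction, including those above $p$. Hence $K/F$ has exponent dividing $2$, and ramifies at no more than $d\omega$ finite places. Kummer theory gives
\begin{equation}\label{eq:K}
[K:F]\le2^{d(1+\omega)}h.
\end{equation}
Finally, $\Gal(K(E_\tors)/K)$ consists of the $\sigma\in G$ with $\sigma_p\in N_p$ for all $p\notin S$. It contains $\prod_{p\notin S}N_p$, which yields the product decomposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:independence}]
Linear disjointness over $F^\ent$ follows from Lemma~\ref{lem:ent}. Conversely, suppose that the image of $G_M$ in $G$ is a product $\prod_pH_p$. Then $H_p\subseteq N_p$ for all $p$, so $M\supseteq F^\ent$.

The group $\Gal(F^\ent/F)$ embeds in $\prod_pQ_p$, so its exponent is bounded by Theorem~\ref{thm:main}. Taking $S$ minimal in Theorem~\ref{thm:good}, we get $[F^\ent:F]\le c_F^{p_F+\omega}[K:F]$, and \eqref{eq:K} bounds the last factor.

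If $\gcd(m,n)=1$, each $N_p$ fixes $E[m]$ or $E[n]$. So $\prod_pN_p$ fixes $F(E[m])\cap F(E[n])$.
\end{proof}

\begin{remark}\label{rmk:sharp}
Let $F=\Q$, and suppose that the discriminant $\Delta$ of $E$ has odd valuation at $r$ odd primes. Since $\Q(E[2^\infty])$ contains $\sqrt\Delta$ and $\mu_8$, the field $L_p$ contains the quadratic subfield of $\Q(\mu_p)$ for each of these primes. Hence $[F^\ent:\Q]\ge2^r$. Also, $K$ cannot be replaced by $F$ in Theorem~\ref{thm:good}: for a CM curve over $\Q$, the CM field lies in $L_p$ for every odd $p$.
\end{remark}

\begin{remark}\label{rmk:index}
Suppose that $E$ has no CM, and let $\Sigma$ consist of the primes $p\le p_F$ and those with $\Gb_p\not\supseteq\SL_2(\F_p)$. Outside $\Sigma$ we have $N_p\supseteq\SL_2(\Z_p)$, and the cyclotomic characters are jointly surjective. So $G$ surjects onto $\prod_{p\notin\Sigma}G_p$. As it contains $\prod_{p\in\Sigma}N_p$, the image of \eqref{eq:map} has index at most $c_F^{|\Sigma|}$.

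Conversely, let $F=\Q$, and suppose that $k$ primes $p>p_F$ of good reduction have non-abelian image in the normaliser of a Cartan subgroup. Each gives a quadratic character of $G_p$ which is unramified at $p$, hence does not factor through the determinant. By the Kronecker--Weber theorem, it agrees on $G$ with a product of characters of the determinants at other primes. These $k$ relations are independent, so the index is at least $2^k$.
\end{remark}

\section{Coincidences of division fields}\label{sec:coincidence}

\begin{proof}[Proof of Theorem~\ref{thm:coincidence}]
Let $c\ge4$ be an integer with $c\ge c_F$. Suppose that $F(E[n])\subseteq F(E[m])$, and let $p$ be a prime for which $a=\ord_p(n)$ exceeds $b=\ord_p(m)$. Write $G_p(i)$ for the subgroup of $G_p$ acting trivially on $E[p^i]$. The group $N_p\cap G_p(b)$ fixes $E[m]$, hence $E[n]$. Therefore
\begin{equation}\label{eq:step}
[G_p(b):G_p(a)]\le c.
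\end{equation}
It suffices to bound both $a-b$ and $p$ in terms of $F$.

By \eqref{eq:step}, the exponent of $G_p/G_p(a)$ divides $c!\,p^b\,|\GL_2(\F_p)|$. The group $\det G_p$ has index at most $d$ in $\Z_p^\times$, so it contains $(1+p^2)^{d!}$. Comparing the two statements gives $a-b\le3+\ord_p(c!\,d!)$.

Suppose now that $p>c+1$ and $p\nmid\Delta_F$. Since $|\Gb_p|\ge p-1>c$, we have $b\ge1$. Then $G_p(b)$ is pro-$p$, and \eqref{eq:step} forces $G_p(b)=G_p(b+1)$.

The abelianisation of $\Gb_p$ has order prime to $p$. Indeed, if $p$ divides $|\Gb_p|$, then either $\Gb_p\supseteq\SL_2(\F_p)$, or $\Gb_p$ is triangular. In the latter case an element of non-square determinant has distinct eigenvalues, so the unipotent elements are commutators.

Thus the character $\det^{p-1}$ modulo $p^2$, which has order $p$, is non-trivial on some $\sigma\in G_p(1)$. The element $\sigma^{p^{b-1}}$ lies in $G_p(b)$, and its determinant is not $1$ modulo $p^{b+1}$. This contradicts $G_p(b)=G_p(b+1)$.
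\end{proof}

\end{document}
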